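\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\TM}{\dot T^*M}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
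\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
On every closed real-analytic manifold of dimension $d$ we construct one orthonormal basis of $L^2$ in which all hyperbolic systems with constant multiplicities and coefficients of Gevrey order $s\geq1$ have exponentially sparse propagators. With $n$ entries per row and column, the error in operator norm is $O(\exp(-cn^{1/(sd)}))$. No frame achieves a better rate, even for a fixed principal part. The basis is derived from a Parseval frame of multiscale wave packets in which, for analytic coefficients, the matrix has \emph{Gaussian} decay away from the Hamiltonian flows. This extends to variable coefficients the decay found by Cordero, Nicola and Rodino for constant coefficients. For $s>1$ we obtain the same sparsity in $\R^d$.
\end{abstract}

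\title[Optimal exponential sparsity of hyperbolic propagators]{Optimal exponential sparsity of hyperbolic propagators with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A family $\{\varphi_\lambda\}_{\lambda\in\Lambda}$ in $L^2$ is a frame if
\[
A\|f\|^2\leq\sum_{\lambda\in\Lambda}|\la f,\varphi_\lambda\ra|^2\leq B\|f\|^2,\qquad f\in L^2,
\]
for some $A,B>0$, and a Parseval frame if $A=B=1$. A bounded operator $T$ is then determined by the matrix $\la T\varphi_\mu,\varphi_\lambda\ra$. If $a$ is a row or a column of this matrix, let $|a|_n$ be the $n$-th largest modulus of its entries. We ask how fast $|a|_n$ can decay, in a single frame chosen in advance, when $T$ runs over the propagators of hyperbolic equations.

For constant coefficients in $\R^d$, Cordero, Nicola and Rodino \cite{CNR} proved that the Gabor matrix of every hyperbolic propagator has Gaussian off-diagonal decay, and hence
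\begin{equation}\label{gabor}
|a|_n\leq C\exp(-cn^{1/d}).
\end{equation}
They later obtained exponential decay for Schr\"odinger-type propagators with analytic Hamiltonians \cite{CNR2,CNR3}. They also pointed out that Gabor frames lose their sparsity for hyperbolic equations with variable coefficients, already for a transport equation.

For such equations one needs packets whose size depends on the frequency, as in C\'ordoba and Fefferman \cite{CF} and Smith \cite{Sm}. Cand\`es and Demanet \cite{CD} proved that symmetric hyperbolic systems with smooth coefficients and constant multiplicities satisfy
\begin{equation}\label{poly}
|a|_n\leq C_Nn^{-N}\qquad\text{for every }N
\end{equation}
in a frame of curvelets. Estimates of the same kind hold for shearlets \cite{GL}, for wave atoms \cite{DY} and for the phase space transform of \cite{GT}. Multiscale Gaussian frames are used in \cite{BHR,QY} to build parametrices. As far as we know, \eqref{poly} has remained the best sparsity estimate for variable coefficients, even analytic ones. We determine the optimal rate in all Gevrey classes, and show that an orthonormal basis attains it.

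Let $M$ be a closed real-analytic manifold of dimension $d$, for instance a torus. We consider systems
\begin{equation}\label{system}
P=D_t+A(t,x,D_x),\qquad (t,x)\in\R\times M,\quad D=-i\partial,
\end{equation}
where $A$ is an $m\times m$ matrix of first order differential operators. The coefficients belong to the Gevrey class $G^s$, $s\geq1$, so that their derivatives in $(t,x)$ are locally bounded by $C^{|\alpha|+1}(\alpha!)^s$. The case $s=1$ is the analytic one. On the principal symbol $a(t,x,\xi)$ of $A$ we assume:
\begin{itemize}
\item[(H)] for $\xi\neq0$ the matrix $a(t,x,\xi)$ is diagonalizable, with real eigenvalues $a_1<a_2<\cdots$ of constant multiplicities.
\end{itemize}
Let $U(t,t')$ be the propagator and $\chi_\nu^{t,t'}$ the Hamiltonian flow of $a_\nu$.

The typical model is $\partial_t^2u=c(t,x)^2\Delta u$ on the torus, with $c>0$ analytic, written as a system. A packet of frequency $\xi$ has width $|\xi|^{-1/2}$ in space and $|\xi|^{1/2}$ in frequency. In these units the squared distance between $(x,\xi)$ and $(y,\eta)$ is
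\[
\omega=R|x-y|^2+R^{-1}|\xi-\eta|^2,\qquad R=\max\{|\xi|,|\eta|\}.
\]
The definition on a manifold is given in \eqref{omega}. We construct a Parseval frame $\{\varphi_\lambda\}$ of $L^2(M)$, with centres $\zeta_\lambda\in T^*M$, such that every system as above satisfies
\begin{equation}\label{main1}
|\la U(t,t')\varphi_\mu,\varphi_\lambda\ra|\leq C\sum_\nu\exp\big(-c\,\omega(\zeta_\lambda,\chi_\nu^{t,t'}\zeta_\mu)^{1/s}\big)
\end{equation}
on every bounded time interval, regardless of caustics (Theorem \ref{decay}). For the model equation this is Gaussian decay.

From the frame we derive an \emph{orthonormal basis}, independent of $P$ and of $s$, in which
\begin{equation}\label{main2}
\|U(t,t')-U_n\|_{L^2\to L^2}\leq C\exp\big(-cn^{1/(sd)}\big)
\end{equation}
for a matrix $U_n$ with at most $n$ non-zero entries in each row and column (Theorem \ref{basis}). Accuracy $\eps$ therefore costs $O(\log^{sd}(1/\eps))$ entries per row, at all frequencies. For analytic coefficients this is exactly the constant coefficient rate \eqref{gabor}.

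The rate cannot be improved. Given any frame, any principal part and any $c>0$, there are lower order terms in $G^s$ for which a column satisfies $|a|_n\geq\exp(-cn^{1/(sd)})$ infinitely often (Theorem \ref{optimal}). For $s>1$ the estimate \eqref{main2} also holds in $\R^d$, which is the setting of \cite{CD} (Corollary \ref{euclid}).

The proof has three parts. The first follows a single packet of frequency $1/h$ with an error $\exp(-ch^{-1/s})$. For $s=1$, accuracy of this kind is familiar from analytic microlocal analysis \cite{Del,Sj} and from the theory of coherent states \cite{HJ}. For $s>1$, constructions based on stationary phase typically replace $s$ by $2s-1$; cf.\ \cite{CL}. We avoid this loss, and also the decoupling of the system, by a weighted estimate in space-time in the tradition of \cite{Mar,Sj}. The second part builds a frame that is exactly tight. The usual normalization by the frame operator generally destroys super-exponential decay \cite{BJ}, so we use explicit sums of squares. The third part removes the redundancy by Pe\l czy\'nski's decomposition method \cite{Pel}, arranged so that the exponent in \eqref{main2} is preserved.

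Section 2 introduces wave packets and a notion of concentration in phase space. Section 3 proves the propagation estimate, and Section 4 constructs the frame. Almost diagonalization, the orthonormal basis and optimality are the subject of Section 5. Section 6 treats wave, transport and heat equations and the Euclidean case.

\section{Preliminaries}

\subsection{Notations}
We take $M$ connected, fix an analytic Riemannian metric on it, and put $Q=\sqrt{-\Delta}$. We write $\dist$ for a Riemannian distance on $T^*M$, and $\TM$ for the complement of the zero section. We use finitely many analytic charts, each extending past its closure, and denote by $J$ the Riemannian density in a chart.

A function \emph{has spectrum in} $I$ if it lies in the range of $1_I(Q)$. We need three classical facts; see \cite{Hor}.
\begin{itemize}
\item The kernel of $1_{[0,N]}(Q)$ on the diagonal is comparable to $N^d$ for $N\geq1$ (local Weyl law).
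\item A function $f$ with spectrum in $[0,N]$ extends holomorphically to a fixed complex neighbourhood of $M$, with bound $Ce^N\|f\|$. This is interior analyticity for the harmonic function $\cosh(tQ)f$.
\item Finitely many eigenfunctions give an analytic embedding of $M$ in a Euclidean space.
\end{itemize}

Our objects come in families, which depend on a scale $0<h\leq1$ and on other parameters. The positive constants $c,C$ are uniform over the family and may change from line to line. A family is \emph{negligible} if it is $O(e^{-c/h})$ in $L^2$. Estimates on families will be trivial for $h$ bounded below, so in proofs we may take $h$ small.

For $z=(x,\xi)\in\R^{2n}$ let
\[
G_z(y)=(\pi h)^{-n/4}e^{i(y-x)\cdot\xi/h-|y-x|^2/(2h)},\qquad \cT v(z)=(2\pi h)^{-n/2}\la v,G_z\ra.
\]
The FBI transform $\cT$ is an isometry from $L^2(\R^n)$ to $L^2(\R^{2n})$, and
\begin{equation}\label{marginal}
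\int|\cT v(x,\xi)|^2\,d\xi=(\pi h)^{-n/2}\int e^{-|x-y|^2/h}|v(y)|^2\,dy.
\end{equation}
The same formula holds with $x$ and $\xi$ exchanged and $v$ replaced by its semiclassical Fourier transform.

\subsection{Wave packets}
\begin{definition}
A family $u$ consists of \emph{packets} of scale $h$ and centre $z=(x_0,\xi_0)$, with $z$ in a compact subset of $T^*M$, if the following holds for some $\delta>0$. In a chart containing the ball $|x-x_0|\leq\delta$, the function $u$ differs by a negligible function from
\[
h^{-d/4}e^{i\xi_0\cdot(x-x_0)/h}\,b(x)\,1_{|x-x_0|<\delta},
\]
where $b$ is holomorphic in the complex ball of radius $\delta$ about $x_0$ and
\begin{equation}\label{packet}
|b(x+iy)|\leq C\exp\big((C|y|^2-c|x-x_0|^2)/h\big).
\end{equation}
\end{definition}

Packets may be vector valued. One may decrease $\delta$, or replace the indicator by a smooth cut-off. For the smooth representative, Cauchy's inequalities on polydiscs of radius $\sqrt h$ give
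\begin{equation}\label{quasimode}
\|u\|+h\|u\|_{H^1}\leq C,\qquad \|(h^2Q^2-|\xi_0|^2)u\|\leq C\sqrt h.
\end{equation}

The definition does not depend on the chart. Indeed, an analytic change of variables adds to the linear phase a real-analytic function vanishing to second order at $x_0$. Its imaginary part at $x+iy$ is $O(|y|(|x-x_0|+|y|))$, which is absorbed in \eqref{packet}. Packets are also stable under multiplication by analytic functions. Finally, a packet of scale $h$ and centre $(x_0,\xi_0)$ is a packet of scale $\kappa h$ and centre $(x_0,\kappa\xi_0)$, for $\kappa\asymp1$. We call this \emph{rescaling}.

\begin{lemma}\label{band}
Let $\Omega'\Subset\Omega$ be open subsets of a chart, and fix $0<\eta\leq1$, $\beta>0$. Let $F$ be holomorphic and $O(e^{\beta/h})$ in the complex $\eta$-neighbourhood of $\Omega$, and negligible on $\Omega\setminus\Omega'$. Then, up to a negligible error, $1_\Omega F$ has spectrum in $[0,C_0\beta/(\eta h)]$. The same holds for the Euclidean operator $|D|$. The constant $C_0$ depends only on $M$, the chart and the distance from $\Omega'$ to $\partial\Omega$.
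\end{lemma}

\begin{proof}
Let $N$ be the least even integer $\geq\beta/h$. Choose $\phi\in C_c^\infty(\Omega)$, equal to $1$ on $\Omega'$, with $0\leq\phi\leq1$ and $|\partial^\alpha\phi|\leq(CN)^{|\alpha|}$ for $|\alpha|\leq N$ \cite[Theorem 1.4.2]{Hor}. For $k\leq N$ put
\[
\|w\|_k=\max_{|\alpha|\leq k}R^{-|\alpha|}\|\partial^\alpha w\|_\infty,\qquad R=C_1N/\eta.
\]
If $C_1$ is large, Leibniz' formula and Cauchy's inequalities give $\|\phi F\|_N=O(e^N)$. They also show that multiplication by a fixed analytic function is uniformly bounded for these norms. Hence $\|\Delta w\|_{k-2}\leq(C_2R)^2\|w\|_k$, and $\|Q^N(\phi F)\|=O(e^N(C_2R)^N)$. The part of $\phi F$ with spectrum above $e^2C_2R$ is therefore $O(e^{-N})$. The Euclidean case is identical.
\end{proof}

\begin{lemma}\label{packets}
Let $u,u'$ be packets of scale $h$ with centres $z=(x_0,\xi_0)$ and $z'=(x_0',\xi_0')$.
\begin{itemize}
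\item[(i)] $|\la u,u'\ra|\leq C\exp(-c\dist(z,z')^2/h)$.
\item[(ii)] If $z$ stays in a compact subset of $\TM$, then up to a negligible error $u$ has spectrum in $[1/(Kh),K/h]$, for some $K$.
\item[(iii)] If $|\xi_0|\leq\eta$, with $\eta$ small and fixed, then up to a negligible error $u$ has spectrum in $[0,C\eta/h]$, with $C$ independent of $\eta$.
\item[(iv)] In a chart, the $L^2$ norm of $\cT u$ outside the ball of radius $\rho\leq1$ about $z$ is at most $Ce^{-c\rho^2/h}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x_0$ and $x_0'$ are not close, the product is negligible. Otherwise we integrate over a small fixed cube about $x_0$, in a common chart. Shift the contour by $iy$, where $y=\eps(\xi_0-\xi_0')$ and $\eps$ is small. The lateral sides contribute $O(e^{-c/h})$. On the new contour the integrand is bounded by
\[
Ch^{-d/2}\exp\big(-c(|\xi_0-\xi_0'|^2+|x-x_0|^2+|x-x_0'|^2)/h\big).
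\]

(ii), (iii) The upper bounds follow from Lemma \ref{band}, since the packet is $O(\exp((|\xi_0|\eta+C\eta^2)/h))$ for $|y|\leq\eta$. For the lower bound, pair $u$ with a unit vector with spectrum in $[0,1/(Kh)]$ and shift the contour by $i\eps\xi_0$. The result is $O(e^{1/(Kh)-c/h})$.

(iv) Use (i), with a Gaussian in place of $u'$, where $x$ is near $x_0$ and $\xi$ is bounded. Elsewhere use \eqref{marginal}, its Fourier counterpart and Lemma \ref{band}.
\end{proof}

\subsection{Concentration in phase space}
From now on $Z,Z'$ denote subsets of a fixed compact subset of $\TM$. If $\cP$ is a family of packets, $\cP(Z,\rho)$ is the set of its members with scale $h$ and centre within distance $\rho$ of $Z$.

\begin{definition}
A bounded family $f$ in $L^2(M)$ is \emph{$s$-concentrated at} $Z$ if there is a family $\cP$ of packets such that, for $0<\rho\leq c$ and all $v\in L^2(M)$,
\begin{equation}\label{conc}
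|\la v,f\ra|\leq Ce^{-cL}\|v\|+Ce^{CL}\sup_{u\in\cP(Z,\rho)}|\la v,u\ra|,\qquad L=(\rho^2/h)^{1/s}.
\end{equation}
A bounded family of operators $T$ \emph{propagates packets with index $s$} along $\chi_1,\dots,\chi_k$ if $Tu$ is $s$-concentrated at $\{\chi_1z,\dots,\chi_kz\}$ for every family of packets $u$ with centres $z$ in a compact subset of $\TM$. Here the $\chi_\nu$ are homogeneous diffeomorphisms of $\TM$, bounded in $C^\infty$ together with their inverses.
\end{definition}

In dual terms, \eqref{conc} says that $f$ is within $Ce^{-cL}$ of a combination of packets near $Z$ whose coefficients have sum at most $Ce^{CL}$. We allow such large coefficients because they make the notion stable.

The inequality is trivial for bounded $L$. Since $\rho$ may be replaced by a small multiple of itself, it is enough to prove it with $\cP(Z,C\rho)$. Also, $1$-concentration implies $s$-concentration, by using the radius $\sqrt{hL}\leq\rho$. The notion is invariant under rescaling and does not depend on the analytic metric.

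\begin{lemma}\label{calculus}
Let $f,f'$ be $s$-concentrated at $Z,Z'$.
\begin{itemize}
\item[(i)] $|\la f,f'\ra|\leq C\exp(-c(\dist(Z,Z')^2/h)^{1/s})$.
\item[(ii)] For some $K$, the part of $f$ with spectrum outside $[1/(Kh),K/h]$ has norm at most $C\exp(-ch^{-1/s})$.
\item[(iii)] If $T$ propagates packets with index $s$ along the $\chi_\nu$, then $Tf$ is $s$-concentrated at $\bigcup_\nu\chi_\nu Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_i=(\rho_i^2/h)^{1/s}$.

(i) Put $D=\dist(Z,Z')$ and assume $D^2\geq h$. Apply \eqref{conc} to $f'$ with radius $\rho_1$ and then to $f$ with radius $\rho_2$, both at most $D/3$. By Lemma \ref{packets}(i),
\[
|\la f,f'\ra|\leq Ce^{-cL_1}+Ce^{CL_1}\big(e^{-cL_2}+e^{CL_2}e^{-cD^2/h}\big).
\]
Choose $\rho_2/D$ small, and then $\rho_1/\rho_2$ small.

(ii) Take $v$ with spectrum outside the interval and $\rho$ small and fixed, and use Lemma \ref{packets}(ii).

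(iii) Apply \eqref{conc} to $\la T^*v,f\ra$ with radius $\rho_1$, and then to each $\la v,Tu\ra$ with radius $\rho_2=\rho$. The same structure as in (i) appears, with a final supremum over centres within $C\rho$ of $\bigcup_\nu\chi_\nu Z$. Choose $\rho_1/\rho$ small.
\end{proof}

The proof of (iii) uses the hypothesis on $T$ only for the family $\cP$ attached to $f$.

\section{Gevrey-analytic operators and exponential weights}

Let $P$ be a system \eqref{system} with $G^s$ coefficients satisfying (H). The eigenvalues $a_\nu$ and the spectral projections $\Pi_\nu$ of $a$ are smooth for $\xi\neq0$. By the Riesz formula they are locally holomorphic in $\xi$. The matrix $\sum\Pi_\nu^*\Pi_\nu$ is a symmetrizer, so $U(t,t')$ is bounded on all Sobolev spaces, locally uniformly in time \cite{BS,Tay}. The formal adjoint $P^*$ is a system of the same type with the same eigenvalues, and $U(t,t')^*$ is its propagator from $t$ to $t'$.

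Times will range over a fixed compact interval. Constants depend on $P$ only through the Gevrey bounds near this interval and a lower bound for the gaps $a_{\nu+1}-a_\nu$ on $|\xi|=1$.

We begin with a version of the quantization-multiplication formula \cite{CF,Mar}. Gevrey versions appear in \cite{GBJ,Xi}, and the decomposition into phase space translations is used in \cite{HLSZ}. We need weights that vary at an arbitrary scale $\rho$.

\begin{lemma}\label{toeplitz}
Let $\tilde P=\sum A_j(x)D_j+B(x)$ be a system on $\R^n$ with $2\pi$-periodic $G^s$ coefficients, and let $p=\sum A_j\xi_j$. Let $0<\rho\leq1$ and $\ell=\eps(\rho^2/h)^{1/s}\geq1$. Let $\psi$ be a real smooth function on $\R^{2n}$, with bounded derivatives, such that
\[
|\nabla^k\psi|\leq C\ell\rho^{-k},\qquad k=0,1,2.
\]
Put $\gamma=i\partial_x\psi-\partial_\xi\psi$ and $\cD=\gamma\cdot(i\partial_x+\partial_\xi)$. Let $q$ be a smooth matrix function with $|q|+|\nabla q|\leq C\la\xi\ra^{-1}$. If $\eps$ is small enough, then for $v\in C_c^\infty$ and $w=e^\psi\cT v$,
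\[
\big|\la qe^\psi\cT(h\tilde Pv),w\ra-\la q(p+h\cD p)w,w\ra\big|\leq Ch(1+\eps\ell)\|w\|^2,
\]
with $C$ independent of $\eps,\rho,h$.
\end{lemma}

\begin{proof}
Since $\ell\leq\eps\rho^2/h$, we have
\begin{equation}\label{gamma}
h|\nabla\gamma|\leq C\eps,\qquad h^2|\gamma|^2\leq C\eps h\ell\leq C\eps^2.
\end{equation}
For $F=\cT v$, direct computation gives
\[
\cT(hD_jv)=(\xi_j+h\partial_{\xi_j})F=hD_{x_j}F,\qquad \cT(e^{ik\cdot y}v)(x,\xi)=e^{ik\cdot x}F(x,\xi-hk).
\]
The Fourier coefficients of $A_j$ and $B$ are $O(\exp(-c|k|^{1/s}))$. Expanding in Fourier series, and using Taylor's formula in $\xi$, we get
\begin{equation}\label{expand}
\cT(h\tilde Pv)=pF+(i\partial_xp+\partial_\xi p)\cdot h\partial_\xi F+R,
\end{equation}
where
\[
|R|\leq C\la\xi\ra\sum_{k\in\Z^n}e^{-c|k|^{1/s}}\Big(h|F(x,\xi-hk)|+\int_0^1h^2|\nabla_\xi^2F(x,\xi-rhk)|\,dr\Big).
\]
Under a translation by $rhk$ the weight $\psi$ changes by at most
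\[
C\ell\min\{1,h|k|/\rho\}\leq C\ell(h|k|/\rho)^{1/s}\leq C\eps|k|^{1/s}.
\]
For small $\eps$ it follows that
\begin{equation}\label{remainder}
\|qe^\psi R\|\leq Ch\|w\|+Ch^2\|e^\psi\nabla_\xi^2F\|.
\end{equation}

The operators $\cA_j=hD_{x_j}-h\partial_{\xi_j}-\xi_j-h\bar\gamma_j$ annihilate $w$, and
\[
e^\psi h\partial_{\xi_j}e^{-\psi}=\tfrac12(\cA_j^*-\cA_j)+h\gamma_j.
\]
By \eqref{gamma}, $[\cA_j,\cA_k^*]$ and $[\cA_j,h\gamma_k]$ are functions of size $O(h)$, and likewise with $\cA_j^*$ in the second commutator. Hence $\|\cA_k^*w\|^2\leq Ch\|w\|^2$ and $\|\cA_j\cA_k^*w\|\leq Ch\|w\|$. Moreover
\[
\|\cA_j^*\cA_k^*w\|^2\leq\|\cA_j\cA_k^*w\|^2+Ch\|\cA_k^*w\|^2\leq Ch^2\|w\|^2.
\]
These bounds give $h^2\|e^\psi\nabla_\xi^2F\|\leq C(h+h^2\|\gamma\|_\infty^2)\|w\|$, which controls \eqref{remainder}.

Finally, $f_j=q(i\partial_{x_j}p+\partial_{\xi_j}p)$ has bounded gradient. Thus
\[
\la f_j\cA_j^*w,w\ra=\la w,[\cA_j,f_j^*]w\ra=O(h)\|w\|^2.
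\]
So $e^\psi h\partial_{\xi_j}F$ may be replaced by $h\gamma_jw$ when we pair \eqref{expand} with $w$.
\end{proof}

For a real scalar function $f$ we have $\im\cD f=H_f\psi$, where $H_f$ is the Hamiltonian vector field.

\begin{proposition}\label{propagation}
There is $\delta_*>0$ such that the operators $U(t,t')$, $|t-t'|\leq\delta_*$, propagate packets with index $s$ along the flows $\chi_\nu^{t,t'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} Exchanging $P$ and $P^*$, it is enough to show that $U(t_1,t_0)^*u$ is $s$-concentrated at
\[
Z=\{z_\nu(t_0)\}_\nu,\qquad z_\nu(t)=\chi_\nu^{t,t_1}z,
\]
when $u$ is a packet with centre $z$. Reversing time if necessary, we assume $t_0\leq t_1$. By rescaling and compactness, we may take $t_0,t_1$ close to a given time and $z$ close to a given point $z_*\in\TM$.

Place the origin at that time and at the base point of $z_*$. Substitute $\eps_0\sin t$ for $t$ and $\eps_0\sin x_j$ for $x_j$, with $\eps_0$ small, and normalize the coefficient of $D_t$ again. Near the origin this is an analytic change of variables, and we keep the same notation. With $\varrho(x)=\prod_j\cos x_j$, the operator $\tilde P=\varrho P$ now has periodic $G^s$ coefficients on $\R^{1+d}$. Near the origin its principal symbol is $p=\varrho\,(\tau+a)$.

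By Lemma \ref{packets}(iv) and the isometry of $\cT$, every packet is $1$-concentrated at its centre with $\cP$ consisting of cut-off Gaussians $G_{z'}\e$, where $\e\in\C^m$ is a unit vector. By the proof of Lemma \ref{calculus}(iii), we may assume that $u$ is such a Gaussian.

Put $\ell=\eps(\rho^2/h)^{1/s}$, where $\eps$ is fixed below. We prove \eqref{conc} separately for small and large $\ell$.

\emph{Step 2: the case $\ell\leq2\log(1/h)$.} We use a first order Gaussian beam \cite{Ral} for $P^*$. Write $z_\nu(t)=(x(t),\xi(t))$ and $y=x-x(t)$, and let
\[
\varphi=\xi(t)\cdot y+\tfrac12\Gamma(t)y\cdot y,\qquad \Gamma(t_1)=iI.
\]
Here $\Gamma$ solves the Riccati equation that makes $\varphi_t+a_\nu(t,x,\varphi_x)=O(|y|^3)$. For short times $\im\Gamma\geq cI$.

Let $\tilde\Pi(t,x)$ be the $\nu$-th spectral projection of the principal symbol of $A^*$, evaluated at $\xi=\varphi_x$. Set $b=\tilde\Pi b_0(t)$ with $b_0(t_1)=\e$. A linear differential equation for $b_0$ makes $\tilde\Pi P^*b=0$ at $y=0$. We can then choose $b_1(t)$ with $(a^*-a_\nu)b_1+P^*b=0$ at $y=0$. It follows that
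\[
P^*\big(e^{i\varphi/h}(b+hb_1)\big)=O(h^{-1}|y|^3+|y|+h)\,e^{-c|y|^2/h}.
\]
We cut off, normalize, sum over $\nu$ and apply the energy estimate. This gives $U(t_1,t_0)^*u=\sum_\nu u_\nu+O(h^{1/2})$ in $L^2$, where $u_\nu$ is a packet with centre $z_\nu(t_0)$. Since $h^{1/2}\leq e^{-\ell/4}$, \eqref{conc} follows.

\emph{Step 3: the weight.} From now on $\ell\geq2\log(1/h)$; in particular $\ell$ is large. We write $z'=(x,\xi)$, and apply $\cT$ in the variables $(t,x)$.

Choose $\sigma>0$ so that the intervals $I_\nu=\{|\tau+a_\nu(0,z_*)|\leq3\sigma\}$ are disjoint. Choose $\delta$ so that, for $|t|+|z'-z_*|\leq5\delta$, we have $\xi\neq0$, $\varrho\geq1/2$ and $|a_\nu(t,z')-a_\nu(0,z_*)|\leq\sigma/2$. Let $\delta_1\ll\delta$, and assume $|t_0|,|t_1|\leq\delta_1$ and $|z-z_*|\leq\delta/2$. Then $|z_\nu(t)-z_*|\leq\delta$ for $|t|\leq6\delta_1$. Fix the following smooth functions, the first three with values in $[0,1]$:
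\begin{itemize}
\item a partition of unity $\beta_\nu(\tau)$ on $\R$, with $\beta_\nu=1$ near $I_\nu$;
\item $\Theta$, supported in the unit ball of $\R^{2d}$ and equal to $1$ on the ball of radius $1/2$;
\item a non-increasing $\kappa(t)$, equal to $1$ for $t\leq2\delta_1$ and to $0$ for $t\geq3\delta_1$;
\item $\theta(t)$, with compact support and $|\theta|\leq6\delta_1$, equal to $t$ for $|t|\leq5\delta_1$.
\end{itemize}
For $\rho\leq\delta_1$ define
\[
\psi=\ell\Psi,\qquad \Psi=\kappa(t)\sum_\nu\beta_\nu(\tau)\,\Theta\Big(\frac{z'-z_\nu(\theta(t))}{\rho}\Big)-C_1\theta(t).
\]
We call the support of the first term \emph{the tubes}.

Let $f_\nu=\tau+a_\nu$. Since $H_{a_\nu}$ is Lipschitz and $\kappa'\leq0$, there is $C_1$, independent of $\rho$ and $\delta_1$, such that
\begin{equation}\label{escape}
H_{f_\nu}\Psi\leq-1\qquad\text{for }\tau\in I_\nu,\ |t|\leq5\delta_1,\ |z'-z_*|\leq3\delta.
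\end{equation}
We take $\delta_1\leq1/(60C_1)$. Then $-1/10\leq\Psi\leq2$ everywhere, and
\begin{equation}\label{levels}
\Psi\leq\tfrac1{10}\ \text{ off the tubes},\qquad \Psi\geq\tfrac9{10}\ \text{ if }|t-t_1|+|z'-z|\leq c\rho.
\end{equation}

\emph{Step 4: a weighted estimate.} Let $0\leq\vartheta(t,z')\leq1$ be a cut-off equal to $1$ for $|t|\leq4\delta_1$, $|z'-z_*|\leq2\delta$, and supported where $|t|<5\delta_1$, $|z'-z_*|<3\delta$. By cut-offs in $\tau$, split it into non-negative pieces $\vartheta=\vartheta_0+\sum_\nu\vartheta_\nu$. We arrange that $\tau\in I_\nu$ on the support of $\vartheta_\nu$, and that all $|f_\nu|\geq\sigma/2$ on the support of $\vartheta_0$.

As for systems of real principal type \cite{Den}, the matrix
\[
q_\nu=\varrho^{-1}\Big(\Pi_\nu+\sum_{\mu\neq\nu}\frac{f_\nu}{f_\mu}\Pi_\mu\Big)
\]
is smooth near the support of $\vartheta_\nu$ and satisfies $q_\nu p=f_\nu I$. The multiplier
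\[
q=\sum_\nu\vartheta_\nu(q_\nu+h\cD q_\nu)-i\vartheta_0p^{-1}
\]
is admissible in Lemma \ref{toeplitz}, by \eqref{gamma}. We have
\[
q(p+h\cD p)=\sum_\nu\vartheta_\nu(f_\nu+h\cD f_\nu)I-i\vartheta_0\big(I+O(\eps)\big)+O(\eps h\ell).
\]
By \eqref{escape} and $h\ell\leq1$, the imaginary part of this matrix is at most $-h\ell\vartheta/2+C\eps h\ell$. Lemma \ref{toeplitz} gives, for $w=e^\psi\cT v$,
\[
\frac\ell2\int\vartheta|w|^2\leq C(1+\eps\ell)\|w\|^2+C\|e^\psi\cT\tilde Pv\|\,\|w\|.
\]
For small $\eps$ and large $\ell$ we deduce $\|w\|\leq C\|e^\psi\cT\tilde Pv\|+C\|w\|_{L^2(\vartheta\neq1)}$.

The tubes meet $\{\vartheta\neq1\}$ only where $t<-4\delta_1$. So if $v=0$ for $t\leq-2\delta_1$, then \eqref{marginal} and \eqref{levels} yield, for small $\eps$,
\begin{equation}\label{carleman}
\|e^\psi\cT v\|\leq C\|e^\psi\cT\tilde Pv\|+Ce^{\ell/10}\|v\|.
\end{equation}

\emph{Step 5: conclusion.} Let $v_0\in C^\infty(M)$ with $\|v_0\|=1$. Put $\eta=he^{-\ell/10}$ and $\alpha_\eta=\eta^{-1}\alpha(\cdot/\eta)$, where $0\leq\alpha\in C_c^\infty(0,1)$ has integral $1$. Define
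\[
V(t)=\int_{-\infty}^t\alpha_\eta(t_0-t')U(t,t')v_0\,dt',\qquad v=\phi_0(t)\phi_1(x)V,\qquad F=\alpha_\eta(t-t_1)Ju.
\]
Here $\phi_0=1$ for $|t|\leq4\delta_1$ and $\phi_1=1$ for $|x|\leq3\delta$, both with slightly larger supports, and $u$ is cut off inside $|x|<3\delta$. The propagator is Lipschitz in $(t,t')$ as a map from $L^2$ to $H^{-1}$. By \eqref{quasimode},
\begin{equation}\label{trace}
\la U(t_1,t_0)v_0,u\ra=\la v,F\ra_{L^2(\R^{1+d})}+O(\eta/h).
\end{equation}
Since $\eta\leq h\leq\rho^2$, Lemma \ref{packets}(iv), \eqref{marginal} and \eqref{levels} give
\[
\|e^{-\psi}\cT F\|\leq C\eta^{-1/2}\big(e^{-9\ell/10}+e^{\ell/10-c\rho^2/h}\big)\leq C\eta^{-1/2}e^{-9\ell/10}.
\]

Next,
\[
\tilde Pv=-i\alpha_\eta(t_0-t)\,\varrho\phi_1v_0+\varrho[P,\phi_0\phi_1]V.
\]
The second term is bounded in $L^2$, and its support is at a fixed distance from the projection of the tubes. Its transform is therefore negligible on the tubes. The transform of the first term is a tensor product. On the part of the tubes where $|t-t_0|>\rho$ it has norm $O(\eta^{-1/2}e^{-c\rho^2/h})$. On the remaining part $z'$ is within $C\rho$ of $Z$, and the norm is at most $C\eta^{-1/2}h^{-d/2}S$, where
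\[
S=\sup\big\{|\la v_0,\varrho\phi_1J^{-1}G_{z'}\e\ra|:\ \dist(z',Z)\leq C\rho,\ |\e|=1\big\}.
\]
This is a supremum over packets. Thus \eqref{carleman} gives
\[
\|e^\psi\cT v\|\leq C\eta^{-1/2}\big(e^{\ell/10}+h^{-d/2}e^{2\ell}S\big).
\]
Insert these bounds in \eqref{trace}, using $\la v,F\ra=\la e^\psi\cT v,e^{-\psi}\cT F\ra$ and $h^{-1}\leq e^{\ell/2}$. We obtain
\[
|\la v_0,U(t_1,t_0)^*u\ra|\leq Ce^{-\ell/10}+Ce^{C\ell}S.
\]
By density, this is \eqref{conc}.
\end{proof}

We apply this at once to functions of $Q$. There are analytic vector fields $X_l$ with $-\Delta=\sum X_l^*X_l$. Indeed, take finitely many analytic fields $Y_l$ spanning the tangent spaces, and put $X_l=(\sum_kY_k\otimes Y_k^\flat)^{-1/2}Y_l$. The system
\begin{equation}\label{wave}
\partial_tv_0=-\sum_lX_l^*v_l,\qquad \partial_tv_l=X_lv_0
\end{equation}
satisfies (H), with eigenvalues among $0,\pm|\xi|$. One component of its propagator is $\cos(tQ)$.

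\begin{proposition}\label{multiplier}
Let $\Phi$ be a family of functions that are bounded on $[0,\infty)$ and holomorphic in a fixed sector $|\im\tau|<c\re\tau$, where $|\Phi(\tau)|\leq C\exp(Ch(\im\tau)^2)$. Then $\Phi(Q)$ propagates packets of scale $h$ with index $1$ along the identity.
\end{proposition}

\begin{proof}
Let $u$ be a smooth packet with centre $z=(x_0,\xi_0)$. Write
\[
\Phi(\tau)=\int_\R\phi_k(\sqrt h\,\tau-k)\,dk,\qquad \phi_k(x)=\pi^{-1/2}\Phi\big((x+k)/\sqrt h\big)e^{-x^2}.
\]
By Lemma \ref{packets}(ii), the range $k<c_1/\sqrt h$ contributes a negligible function to $\Phi(Q)u$, if $c_1$ is small. For the other $k$, the function $\phi_k$ is holomorphic in a disc of radius $c_2/\sqrt h$, where $c_2<c_1$, and $|\phi_k(x+iy)|\leq Ce^{Cy^2-x^2}$ there.

With a further negligible error, we cut $\phi_k$ off smoothly inside half of this disc. Then $\hat\phi_k(t)=\int e^{-itx}\phi_k(x)\,dx$ is $O(\exp(-c\min\{t^2,1/h\}))$ by a shift of contour. It is also $O(\la t\ra^{-4})$ by integration by parts. Hence
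\[
\int_{|t|\geq r}|\hat\phi_k(t)|\,dt\leq Ce^{-cr^2},\qquad 0\leq r\leq h^{-1/2}.
\]
As $\phi_k(-\sqrt hQ-k)=0$, we have
\[
\phi_k(\sqrt hQ-k)=\frac1\pi\int\hat\phi_k(t)e^{-ikt}\cos(t\sqrt hQ)\,dt.
\]

Let $k_0=|\xi_0|/\sqrt h$ and $R\geq1$. By \eqref{quasimode}, $\|(\sqrt hQ-k_0)u\|\leq C$. So the range $|k-k_0|>R$ contributes $O(1/R)$ to $\Phi(Q)u$. In the remaining range we discard $|t|\geq\rho/\sqrt h$ and apply Proposition \ref{propagation} to \eqref{wave}. With $L=\rho^2/h$ we find
\[
|\la v,\Phi(Q)u\ra|\leq C(R^{-1}+Re^{-cL})\|v\|+CRe^{CL}\sup_{u'\in\cP(z,C\rho)}|\la v,u'\ra|.
\]
Take $R=e^{cL/2}$.
\end{proof}

\section{Parseval frames with Gaussian localization}

We first need a window and a pair of step functions. In this section $\hat g(\xi)=\int e^{-2\pi ix\cdot\xi}g(x)\,dx$, and $\pi(\gamma)g(x)=e^{2\pi i\gamma''\cdot x}g(x-\gamma')$ for $\gamma=(\gamma',\gamma'')$. We set $\alpha=1/(2\sqrt2)$.

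\begin{lemma}\label{windows}
{\rm(i)} There is an entire function $g$ on $\C^d$, with
\[
|g(x+iy)|+|\hat g(x+iy)|\leq Ce^{C|y|^2-c|x|^2},
\]
such that $\{\pi(\gamma)g\}$ is a Parseval frame of $L^2(\R^d)$ for $\gamma\in\alpha\Z^{2d}$, and an orthogonal system for $\gamma\in\alpha^{-1}\Z^{2d}$.

{\rm(ii)} There are entire functions $\sigma^\pm:\C\to\C^2$, without real zeros, such that $|\sigma^+|^2+|\sigma^-|^2=1$ on $\R$ and
\[
|\sigma^\pm(x+iy)|\leq C\exp\big(Cy^2-c\max\{\mp x,0\}^2\big).
\]
\end{lemma}

\begin{proof}
Let $q=e^{-\pi}$ and $\theta(x)=\sum_ke^{-\pi(x-k)^2}=\sum_nq^{n^2}e^{2\pi inx}$. We claim that there is a $1$-periodic entire function $p$, without real zeros and with $|p(x+iy)|\leq Ce^{Cy^2}$, such that $\varpi=|p|^2$ solves
\begin{equation}\label{bezout}
\varpi(x)\theta(x)+\varpi(x+\tfrac12)\theta(x+\tfrac12)=1,\qquad x\in\R.
\end{equation}

We first find a real solution, in the spirit of Janssen's dual windows \cite{Jan}. Write
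\[
E(\zeta)=\prod_{k\geq1}(1-q^{4k}\zeta)(1-q^{4k}/\zeta)=\sum_nc_nq^{n^2}\zeta^n.
\]
By Euler's formula the $n$-th coefficient of $\prod_{k\geq1}(1-q^{4k}\zeta)$ is $O(q^{2n^2})$. Hence $c_n=c_{-n}=O(q^{n^2})$. If $\varpi_0=\sum c_ne^{2\pi inx}$, the Fourier coefficient of $\varpi_0\theta$ of index $2k$ is $q^{4k^2}E(q^{-4k})$, which vanishes exactly when $k\neq0$. After normalization, $\varpi_0$ solves \eqref{bezout}.

The continuous real solutions are the functions $\varpi_0+r\,\theta(\cdot+\frac12)$ with $r(x+\frac12)=-r(x)$. One of them, $1/(\theta+\theta(\cdot+\frac12))$, is positive. Approximating its $r$ by a trigonometric polynomial with odd frequencies, we get an entire solution $\varpi$ that is positive on $\R$ and $O(e^{Cy^2})$.

Write $\log\varpi=\sum l_ne^{2\pi inx}$ and put $p=\exp(l_0/2+\sum_{n>0}l_ne^{2\pi inx})$. Then $p$ and $1/p$ are bounded in the upper half-plane. The identity $p(x)=\varpi(x)/\overline{p(\bar x)}$ continues $p$ to the lower half-plane with the required bound. This proves the claim. The Fourier coefficients $p_n$ of $p$ are $O(e^{-cn^2})$.

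(i) By tensor products we may take $d=1$. The unitaries $U_1=\pi(0,\sqrt2)$ and $U_2=\pi(\sqrt2,0)$ commute. For $g_0=2^{1/4}e^{-\pi x^2}$ we have $\la U_1^kU_2^lg_0,g_0\ra=q^{k^2+l^2}$, so the joint spectral measure of $g_0$ is $\theta(x)\theta(y)\,dx\,dy$. The function
\[
g=\sum_{k,l}p_kp_lU_1^kU_2^lg_0
\]
satisfies the stated bounds and has spectral measure $(\varpi\theta)(x)(\varpi\theta)(y)\,dx\,dy$. By \eqref{bezout} the vectors $U_1^{2k}U_2^{2l}g$ are orthogonal. A Gabor system on $\alpha\Z^2$ is a tight frame if and only if the one on $\alpha^{-1}\Z^2$ is orthogonal \cite[Section 7.3]{Gro}. It remains to normalize $g$.

(ii) Since $2\sum_{k\geq1}q^{k^2}<1/10$, the equations
\[
r_n=\Big(1-2\sum_{k=1}^nq^{k^2}r_{n+k}r_{n-k}\Big)^{1/2},\qquad n\geq0,
\]
have a solution in $[0,1]^{\N}$, by the contraction principle in the supremum norm. Let
\[
\sigma(x)=\sum_{n\text{ even}}r_ne^{-\pi(x-n)^2/2}+i\sum_{n\text{ odd}}r_ne^{-\pi(x-n)^2/2},\qquad n\geq0.
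\]
Expanding the squares of the two sums gives $|\sigma(x)|^2=\sum_{n\geq0}e^{-\pi(x-n)^2}$ on $\R$. Hence $|\sigma(x)|^2+|\sigma(-1-x)|^2=\theta(x)$. Take as components of $\sigma^+$ the function $p(x)\sigma(x)$ and its translate by $1/2$. Define $\sigma^-$ in the same way from $p(x)\sigma(-1-x)$, and use \eqref{bezout}.
\end{proof}

\begin{theorem}\label{frame}
There is a Parseval frame $\{\varphi_\lambda\}$ of $L^2(M)$, indexed by $\Lambda=\bigsqcup_{j\geq0}\Lambda_j$, and there are centres $z_\lambda$ in a compact subset of $\TM$, with the following properties.
\begin{itemize}
\item[(i)] For $\lambda\in\Lambda_j$, $\varphi_\lambda$ has spectrum in $[4^j/2,6\cdot4^j]$ if $j\geq1$, and in $[0,6]$ if $j=0$.
\item[(ii)] For $\lambda\in\Lambda_j$, $\varphi_\lambda$ is $1$-concentrated at $z_\lambda$, with scale $h=4^{-j}$.
\item[(iii)] $\Lambda_j$ is a subset of $\Z^{2d}\cap B(0,C2^j)$. For $r\geq1$, the centres of the indices in a ball of radius $r$ are covered by $C$ balls of radius $2^{-j}r$. Conversely, the indices with centres in a ball of radius $2^{-j}r$ are covered by $C$ balls of radius $r$.
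\end{itemize}
\end{theorem}

\begin{proof}
Let $h=4^{-j}$. Define $S_j^\pm(x)=\sigma^\pm(2^jx)$ for $|x|<1/2$. For $\pm x\geq1/2$ put $S_j^\mp=0$ and $S_j^\pm=\sigma^\pm(2^jx)/|\sigma^\pm(2^jx)|$. Then, on $\R$,
\[
|S_j^+|^2+|S_j^-|^2=1,\qquad S_j^\pm(x)=\sigma^\pm(2^jx)+O(e^{-c/h}).
\]

\emph{Frequency.} Let $\Phi_{j,e}(\tau)$ be the four products of a component of $S_j^+(4^{-j}\tau-1)$ with a component of $S_{j+1}^-(4^{-j-1}\tau-1)$. They are supported in $[4^j/2,6\cdot4^j]$. With $\Sigma_j=|S_j^+(4^{-j}\tau-1)|^2$ we have
\[
\sum_e|\Phi_{j,e}|^2=\Sigma_j(1-\Sigma_{j+1})=\Sigma_j-\Sigma_{j+1}.
\]
Hence $\sum_{j,e}|\Phi_{j,e}|^2=\Sigma_0$. Up to a uniform error $O(e^{-c/h})$, each $\Phi_{j,e}$ is an entire function to which Proposition \ref{multiplier} applies.

\emph{Space.} Embed $M$ analytically in a Euclidean space with coordinates $y_i$. Let $F_l$ run over the functions $Ry_i-k$, $k\in\Z$, $|k|\leq CR$, where $R$ is large. For every choice of signs $\epsilon_l$, the cell $\{\epsilon_lF_l\geq-1/2\text{ for all }l\}$ has diameter $O(1/R)$, so it lies well inside a chart.

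Let $\beta_{j,\iota}$ be the products, over $l$, of one component of $S_j^{\epsilon_l}(F_l)$; the index $\iota$ records the signs and components. Then $\sum_\iota|\beta_{j,\iota}|^2=1$, and $\beta_{j,\iota}$ is supported in its cell. Up to a uniform error $O(e^{-c/h})$, it is the restriction of a holomorphic function that is $O(e^{C|y|^2/h})$ at $x+iy$ in each chart.

\emph{Atoms.} Put $g_{j,\gamma}(x)=2^{jd/2}(\pi(\gamma)g)(2^jx)$, with centre $(x_\gamma,\xi_\gamma)=2^{-j}(\gamma',2\pi\gamma'')$. Using the chart of the cell, define
\begin{equation}\label{atoms}
\Phi_{j,e}(Q)\big(\beta_{j,\iota}J^{-1/2}g_{j,\gamma}\big),\qquad\gamma\in\alpha\Z^{2d}.
\end{equation}
By Lemma \ref{windows}(i), the frame operator of the system \eqref{atoms} is $\Sigma_0(Q)$. We keep the atoms for which $x_\gamma$ lies in a fixed small neighbourhood of the cell and $1/K\leq|\xi_\gamma|\leq K$. For these, the function in parentheses is a packet, so (ii) follows from Proposition \ref{multiplier}.

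Let $R_j$ be the frame operator of the discarded atoms of level $j$. We claim that $\|R_j\|\leq Ce^{-c/h}$ if $K$ is large. For $\|f\|=1$, the coefficients of $f$ are $\la F,g_{j,\gamma}\ra$, where $F=\bar\beta_{j,\iota}J^{1/2}\bar\Phi_{j,e}(Q)f$. By Parseval's formula for Fourier series and the Cauchy--Schwarz inequality,
\[
\sum_{\gamma''}|\la F,g_{j,\gamma}\ra|^2\leq C\int|F(x)|^2e^{-c|x-x_\gamma|^2/h}\,dx.
\]
This disposes of the $x_\gamma$ away from the cell. By Lemma \ref{band}, the Euclidean Fourier transform of $F$ is negligible outside a ball of radius $C/h$. So the same inequality on the Fourier side disposes of $|\xi_\gamma|>K$. The remaining discarded atoms have $|\xi_\gamma|<1/K$. There are $O(h^{-d})$ of them, and each is negligible by Lemma \ref{packets}(iii). This proves the claim.

Add $1-\Sigma_0(Q)$ to $R_0$. Each $R_j$ is non-negative and acts in the spectral subspace in (i), which has dimension $O(4^{jd})$. By diagonalization, it is the frame operator of $O(4^{jd})$ negligible vectors in that subspace. Adding these vectors to the retained atoms gives a Parseval frame.

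A negligible vector is a packet with any centre. We distribute the new centres over boundedly many copies of a piece of the grid $2^{-j}\Z^{2d}$, over a chart and away from the zero section. Then level $j$ consists of boundedly many pieces of grids of mesh comparable to $2^{-j}$. Placing the corresponding subsets of $\Z^{2d}$ side by side gives (iii).
\end{proof}

\section{Almost diagonalization for hyperbolic propagators}

If $\lambda\in\Lambda_j$ and $z_\lambda=(x_\lambda,\xi_\lambda)$, the phase space position of $\varphi_\lambda$ is $\zeta_\lambda=(x_\lambda,4^j\xi_\lambda)$. For $\zeta=(x,\xi)$ and $\zeta'=(x',\xi')$ in $\TM$ define
\begin{equation}\label{omega}
\omega(\zeta,\zeta')=R\dist\big((x,\xi/R),(x',\xi'/R)\big)^2,\qquad R=\max\{|\xi|,|\xi'|\}.
\end{equation}
Let $\chi$ be a homogeneous diffeomorphism, $\lambda\in\Lambda_j$ and $\mu\in\Lambda_k$. For every sufficiently large fixed $K$,
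\begin{equation}\label{omega2}
\omega(\zeta_\lambda,\chi\zeta_\mu)\asymp
\begin{cases}
4^k\dist\big((x_\lambda,4^{j-k}\xi_\lambda),\chi z_\mu\big)^2,&|j-k|\leq K,\\
4^{\max\{j,k\}},&|j-k|>K.
\end{cases}
\end{equation}
We treat the $m^2$ scalar components of $U(t,t')$ separately, and denote any of them again by $U(t,t')$.

\begin{theorem}\label{decay}
Let $s\geq1$, and let $P$ be a system \eqref{system} with $G^s$ coefficients satisfying {\rm(H)}. For $t,t'$ in a compact interval, the frame of Theorem \ref{frame} satisfies
\begin{equation}\label{matrix}
|\la U(t,t')\varphi_\mu,\varphi_\lambda\ra|\leq C\sum_\nu\exp\big(-c\,\omega(\zeta_\lambda,\chi_\nu^{t,t'}\zeta_\mu)^{1/s}\big),\qquad\lambda,\mu\in\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda\in\Lambda_j$ and $\mu\in\Lambda_k$. Take a partition $t'=t_0,t_1,\dots,t_N=t$, with $N$ bounded and steps at most $\delta_*$. By Proposition \ref{propagation} and Lemma \ref{calculus}(iii), $U(t,t')\varphi_\mu$ is $s$-concentrated at the set of points
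\begin{equation}\label{broken}
\chi_{\nu_N}^{t_N,t_{N-1}}\circ\cdots\circ\chi_{\nu_1}^{t_1,t_0}(z_\mu),
\end{equation}
uniformly in the partition. If $k-j>K$ with $K$ large, Lemma \ref{calculus}(ii) and Theorem \ref{frame}(i) bound the entry by $C\exp(-c4^{k/s})$. If $j-k>K$, we argue in the same way with $U(t,t')^*\varphi_\lambda$. By \eqref{omega2}, both cases give \eqref{matrix}.

If $|j-k|\leq K$, we rescale $\varphi_\lambda$ to the scale $4^{-k}$ and call $z'$ its new centre. Lemma \ref{calculus}(i) gives the desired bound, except that the sum runs over all the points \eqref{broken}. We remove those with non-constant $(\nu_1,\dots,\nu_N)$ by choosing the partition well.

For $|t-t'|\leq\delta_*$ take $N=1$. Otherwise start from equal steps of length between $\delta_*/4$ and $\delta_*/2$, and let each interior $t_i$ vary in an interval of length $\delta_*/8$. If $\nu_i\neq\nu_{i+1}$, the derivative of \eqref{broken} in $t_i$ is the image of $H_{a_{\nu_i}}-H_{a_{\nu_{i+1}}}$ under the subsequent flows. By Euler's identity and (H), its length is bounded below. The second derivative is bounded. Hence the partitions for which this point is within $\sigma$ of $z'$ have measure $O(\sigma)$.

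For a fixed small $\sigma$, there is thus a partition for which all such points are at distance at least $\sigma$ from $z'$. Their contribution is $O(\exp(-c4^{k/s}))$, which is dominated by the right-hand side of \eqref{matrix}.
\end{proof}

\begin{remark}\label{general}
The same proof gives \eqref{matrix} for any operator $T$ that propagates packets with index $s$ along maps $\chi_\nu$, provided $T^*$ propagates packets with index $s$ as well.
\end{remark}

\subsection{Sparsity in an orthonormal basis}
A \emph{graded set} is a disjoint union $X=\bigsqcup_{j\geq0}X_j$ of sets $X_j\subset\Z^{2d}\cap B(0,C_X2^j)$, with $C_X$ a positive integer. We call $j$ the \emph{level}. An \emph{$r$-ball} is the intersection of one $X_j$ with a Euclidean ball of radius $r\geq1$.

A matrix between graded sets is \emph{$(r,K)$-local} if the following two conditions hold.
\begin{itemize}
\item Its entries vanish when the levels differ by more than $K$.
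\item The non-zero entries in the columns of any $r$-ball lie in the rows of at most $K$ $r$-balls, and the same holds for the transpose.
\end{itemize}
It is \emph{$(r,K)$-low} if it is supported where both levels satisfy $2^j\leq Kr$. A matrix of either kind has $O(r^{2d})$ non-zero entries in each row and column.

A bounded matrix is \emph{$s$-tame} if there are $K,c,C$ such that, for every $r\geq1$, it is within $C\exp(-cr^{2/s})$ in operator norm of the sum of an $(r,K)$-local and an $(r,K)$-low matrix. It is \emph{strictly tame} if this holds with $s=1$ and without the low part. Both classes are closed under sums, products and adjoints. Indeed, a product of local matrices is local, and a low matrix times a local or low one is low, with a larger $K$.

\begin{lemma}\label{schur}
Let the rows and columns of a matrix be indexed by graded sets with centres as in Theorem \ref{frame}{\rm(iii)}. If its entries obey the bound in \eqref{matrix}, it is $s$-tame. If moreover $s=1$ and the entries vanish when the levels differ by more than a constant, it is strictly tame.
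\end{lemma}

\begin{proof}
By \eqref{omega2}, each row and column has $O(r^{2d})$ positions where one of the quantities $\omega$ is at most $r^2$. By Schur's test, deleting all other entries changes the matrix by $O(\exp(-cr^{2/s}))$ in norm. By \eqref{omega2} again, the remaining entries with $|j-k|\leq K$ form a local matrix, and those with $|j-k|>K$ form a low one.
\end{proof}

Let $\cC:L^2(M)\to\ell^2(\Lambda)$ be the isometry $f\mapsto(\la f,\varphi_\lambda\ra)_\lambda$. The operators $T$ for which $\cC T\cC^*$ is $s$-tame form an algebra $\mathfrak A_s$. It contains all the propagators of Theorem \ref{decay}. The projection $\Pi=\cC\cC^*$ is strictly tame, by Theorem \ref{frame}(i) and Theorem \ref{decay} with $t=t'$.

The next lemma shows that $L^2(M)$ has room for any graded set.

\begin{lemma}\label{embed}
For every graded set $Y$ there is an isometry $\cJ:\ell^2(Y)\to L^2(M)$ such that $\cC\cJ$ is strictly tame.
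\end{lemma}

\begin{proof}
Let $N$ be large. For each $n\in\{2N,3N,\dots\}$ we treat the levels $n-2N\leq j<n-N$ together. Send $y\in Y_j$ to $\tilde y=y+4C_Y2^j\e_1$. These points are distinct, and $|\tilde y|\leq5C_Y2^{n-N}$.

In a chart containing the origin, assign to $y$ the function
\[
\|g\|^{-1}J^{-1/2}g_{n,\gamma},\qquad\gamma=\alpha^{-1}(\tilde y+2^n\e_{2d}),
\]
restricted to the chart. These are packets of scale $4^{-n}$, with centres within $O(2^{-N})$ of a fixed point of $\TM$. By Lemma \ref{packets}(ii), projecting them on the spectral interval $[4^n/K,K4^n]$ changes them by negligible functions. Here $K$ and the other constants do not depend on $N$.

There are $O(4^{nd})$ such functions. By Lemma \ref{windows}(i), their Gram matrix is therefore $I+O(\exp(-c4^n))$ in norm. For large $N$ we can orthonormalize them by the inverse square root of this matrix, again with negligible changes. We also take $4^N>K^2$, so that different values of $n$ give disjoint spectral intervals.

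We obtain an orthonormal system of packets indexed by $Y$, and this defines $\cJ$. After rescaling from $4^{-n}$ to $4^{-j}$, the centres satisfy Theorem \ref{frame}(iii). The entries of $\cC\cJ$ vanish for distant levels. For nearby levels they obey \eqref{matrix} with $s=1$ and the identity map, by Lemma \ref{calculus}(i). Lemma \ref{schur} applies.
\end{proof}

\begin{theorem}\label{basis}
There is an orthonormal basis of $L^2(M)$, consisting of finite linear combinations of eigenfunctions, with the following property. Let $s\geq1$, and let $P$ be a system \eqref{system} with $G^s$ coefficients satisfying {\rm(H)}. For $t,t'$ in a compact interval and every $n\geq1$, the matrix of $U(t,t')$ is within
\[
C\exp\big(-cn^{1/(sd)}\big)
\]
in operator norm of a matrix with at most $n$ non-zero entries in each row and column. In particular $|a|_n\leq C\exp(-cn^{1/(sd)})$ for every row or column $a$. The same holds for every operator in $\mathfrak A_s$.
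\end{theorem}

\begin{proof}
For a graded set $X$, we make $X^\sharp=X\times\{0,1,2,\dots\}$ into a graded set. The element $(x,k)$, with $x\in X_j$, is given the level $j+k$ and the position $x+4C_X2^j\e_1$. The blocks $X_j\times\{k\}$ of a given level are then disjoint.

Let $I_X:\ell^2(X)\to\ell^2(X^\sharp)$ be the inclusion at $k=0$, and let $S_X$ be the shift $k\mapsto k+1$. These isometries have complementary orthogonal ranges, and both are strictly tame.

If $A$ is strictly tame on $X$, then $A\otimes1$ is strictly tame on $X^\sharp$. To see this, let $A$ be $(r,K)$-local and consider an $r$-ball of $X^\sharp$. It meets boundedly many blocks with $2^j>r$, and each of these contributes boundedly many $r$-balls. The blocks with $2^j\leq r$ are sent into $2K+1$ levels, at positions $O(r)$. Together they contribute boundedly many $r$-balls too. The transpose is treated in the same way.

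Now let $H=L^2(M)$, $\cK=\ell^2(\Lambda^\sharp)$ and $Y=(\Lambda^\sharp)^\sharp$. Let $\cJ:\ell^2(Y)\to H$ be given by Lemma \ref{embed}. Write the elements of $\cK$ as sequences $(u_0,u_1,\dots)$ in $\ell^2(\Lambda)$. Define
\begin{align*}
W_1&:\cK\to H\oplus\cK,&W_1u&=\Big(\cC^*u_0,\ \big((1-\Pi)u_k+\Pi u_{k+1}\big)_{k\geq0}\Big),\\
W_2&:H\oplus\cK\to H,&W_2(f,u)&=(1-\cJ\cJ^*+\cJ S_{\Lambda^\sharp}\cJ^*)f+\cJ I_{\Lambda^\sharp}u.
\end{align*}
The map $W_1$ is unitary. It shifts the components in the range of $\Pi$ by one place, and identifies the first of them with $H$. The map $W_2$ is unitary because its first term is an isometry onto the orthogonal complement of $\cJ I_{\Lambda^\sharp}\cK$. Our basis is the image under $W=W_2W_1$ of the standard basis of $\cK$.

With $\cB=\cC\cJ$, the operator $V=\cC W$ equals
\[
(\Pi-\cB\cB^*+\cB S_{\Lambda^\sharp}\cB^*)I_\Lambda^*+\cB I_{\Lambda^\sharp}\big((1-\Pi)\otimes1+(\Pi\otimes1)S_\Lambda^*\big).
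\]
Every factor is strictly tame, and so is $V$. In particular $V$ connects only nearby levels, so each basis vector is a finite combination of the $\varphi_\lambda$.

For $T\in\mathfrak A_s$, the matrix $W^*TW=V^*(\cC T\cC^*)V$ is $s$-tame. Taking $r$ to be a small multiple of $n^{1/(2d)}$ proves the theorem.
\end{proof}

\subsection{Optimality}
\begin{theorem}\label{optimal}
Let $\{\psi_\lambda\}$ be any frame of $L^2(M;\C^m)$, and let $P$ be as in Theorem \ref{decay}. Fix $t_1\neq0$, $c>0$ and a non-zero $f\in L^2(M;\C^m)$, for instance a frame vector. There is a system $P'$, differing from $P$ by a term of order zero with $G^s$ coefficients, whose propagator $U'$ has the following property. The sequence $a=(\la U'(t_1,0)f,\psi_\lambda\ra)_\lambda$ satisfies
\[
|a|_n\geq\exp\big(-cn^{1/(sd)}\big)\qquad\text{for infinitely many }n.
\]
\end{theorem}

\begin{proof}
For $\delta>0$, let $\mathcal G$ be the Hilbert space of scalar functions $V$ with norm $\|V\|_{\mathcal G}=\|\exp(\delta Q^{1/s})V\|$. It embeds continuously in $C^0(M)$. Its elements satisfy $\|\Delta^kV\|\leq C^{k+1}(2k)!^s$, so they belong to $G^s$ by the theorem on elliptic iterates \cite[Chapter 8]{LM}. For $V$ in a small closed ball of $\mathcal G$, the system
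\[
P'=(1+V)^{t/t_1}P(1+V)^{-t/t_1}
\]
is of the required form, and $U'(t_1,0)f=(1+V)f_1$ with $f_1=U(t_1,0)f\neq0$.

Let $\mathcal F$ be the analysis operator of the frame. Let $\sigma_n(a)$ be the $\ell^2$ distance from $a$ to the sequences with at most $n$ non-zero entries. Suppose the conclusion fails for every $V$ in the ball. The ball is then the union, over $n_0$, of the closed sets on which
\[
\sigma_n\big(\mathcal F((1+V)f_1)\big)\leq\exp(-cn^{1/(sd)}/2)\qquad\text{for all }n\geq n_0.
\]
By Baire's theorem one of these sets has an interior point. Since $\sigma_{2n}(a-b)\leq\sigma_n(a)+\sigma_n(b)$, we obtain
\begin{equation}\label{baire}
\sigma_{2n}(\mathcal F(Vf_1))\leq C_\delta\exp(-cn^{1/(sd)}/2)\,\|V\|_{\mathcal G},\qquad V\in\mathcal G,\ n\geq n_0.
\end{equation}

Choose a set $E$ of positive measure on which $|f_1|$ is bounded below. Compress multiplication by $1_E$ to the functions with spectrum in $[0,N]$. This operator has $O(N^d)$ eigenvalues, all in $[0,1]$. By the local Weyl law its trace is at least a constant times $N^d$. Hence these functions contain a subspace of dimension $D\geq c_1N^d$ on which $\|\mathcal F(Vf_1)\|\geq c_1\|V\|$. The constant $c_1$ does not depend on $N$ or $\delta$.

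In the image of this subspace, take an extreme point $a=\mathcal F(Vf_1)$ of the unit ball for the supremum norm. It has at least $D$ entries of modulus $1$. Otherwise some non-zero $b$ in the image would vanish at all those entries, and $a\pm\eps b$ would stay in the ball, because $a$ tends to zero.

With $n=\lfloor D/4\rfloor$ it follows that $\sigma_{2n}(a)\geq\|a\|/\sqrt2$. Now \eqref{baire} gives
\[
c_1/\sqrt2\leq C_\delta\exp\big(\delta N^{1/s}-cn^{1/(sd)}/2\big).
\]
If $\delta$ was chosen small in terms of $c$ and $c_1$, this fails for large $N$.
\end{proof}

\section{Applications to evolution equations}

\begin{example}
Consider a wave equation
\[
\partial_t^2u-\Delta_{g(t)}u+b_0\partial_tu+Yu+b_1u=0.
\]
The Riemannian metric $g(t)$, the vector field $Y$ and the functions $b_0,b_1$ are of class $G^s$ in $(t,x)$. Choose $G^s$ fields $X_l(t)$ as in \eqref{wave}. Then $(u,\partial_tu,X_1u,X_2u,\dots)$ solves a system \eqref{system} with symmetric principal symbol and eigenvalues $0,\pm|\xi|_{g(t)}$. Theorems \ref{decay} and \ref{basis} apply to it. This covers the wave and Klein--Gordon equations in variable media.
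\end{example}

\begin{example}
A transport equation $\partial_tu+X(t)u=0$, with $X$ a real analytic vector field, is the case $m=s=1$. Its propagator is a nonlinear change of variables, the example for which Gabor frames are observed to fail in \cite{CNR}. In the frame of Theorem \ref{frame}, its matrix has Gaussian decay away from the graph of the lifted flow.
\end{example}

\begin{example}
Let $\Delta'$ be the Laplacian of any analytic metric on $M$, and consider $\partial_tu+(-\Delta')^ku=0$ with $k\geq1$ an integer. The functions $\exp(-t\tau^{2k})$, $t\geq0$, are bounded by $1$ in a fixed sector. We apply Proposition \ref{multiplier} for that metric. The adjoint of the propagator is its conjugate by an analytic function, so Remark \ref{general} applies. The matrix of the propagator is therefore $O(\exp(-c\,\omega(\zeta_\lambda,\zeta_\mu)))$, uniformly in $t\geq0$. The decay is Gaussian for every $k$. For the Euclidean equation, the Gabor estimate of \cite{CNR} has exponent $2k/(2k-1)$.
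\end{example}

\begin{corollary}\label{euclid}
There is an orthonormal basis of $L^2(\R^d)$ in which the estimates of Theorem \ref{basis} hold for every $s>1$ and every system \eqref{system} on $\R\times\R^d$ with the following properties: it satisfies {\rm(H)}, its coefficients obey the $G^s$ estimates uniformly in $x$, and $a_{\nu+1}-a_\nu\geq c|\xi|$.
\end{corollary}

\begin{proof}
We use smooth periodization \cite{Wic}. Choose a real function $r$ in every $G^s$, $s>1$, with $r(x)=0$ for $x\leq-1/4$ and $r(x)^2+r(-x)^2=1$. For $k\in\Z$ and $0<x<1/2$, let $\mathcal O$ rotate the pair $(f(k+x),f(k-x))$ by the matrix with rows $(r(x),r(-x))$ and $(-r(-x),r(x))$. Then $\mathcal O$ is unitary on $L^2(\R)$ and on $L^2(\R/\Z)$.

The maps $\mathcal O^{-1}1_{[k,k+1]}\mathcal O$, applied to periodic functions, are isometries whose ranges decompose $L^2(\R)$ orthogonally. Their tensor products are isometries $\cW_k:L^2(\R^d/\Z^d)\to L^2(\R^d)$, $k\in\Z^d$, of the form
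\[
\cW_kf(x)=\sum_{\epsilon\in\{\pm1\}^d}b_\epsilon(x-k)f(\epsilon_1x_1,\dots,\epsilon_dx_d).
\]
The $b_\epsilon$ have compact support and lie in every $G^s$, $s>1$. We take the images under the $\cW_k$ of the basis of Theorem \ref{basis} for the torus.

By finite speed of propagation \cite{BS}, $\cW_k^*U(t,t')\cW_l=0$ for $|k-l|>C$. It remains to see that the other blocks belong to $\mathfrak A_s$, with uniform constants. Split the time interval into short steps and insert $G^s$ partitions of unity with small supports. Each step then takes place in a ball of radius less than $1/4$. Compose the coefficients with a periodic $G^s$ map equal to the identity on that ball. This gives a system on the torus that satisfies (H) with uniform bounds and has the same solution during that step.

Each block is thus a sum of boundedly many products of propagators on the torus, reflections, and multiplications by $G^s$ functions. Reflections belong to $\mathfrak A_s$ by Remark \ref{general}. Multiplication by $b$ is, up to a constant factor, a component of the propagator of $D_t+\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$. So all the factors are in the algebra $\mathfrak A_s$.
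\end{proof}

\begin{remark}
The hypothesis (H) enters through the smoothness of the flows and of the multiplier $q$. We make no claim for weakly hyperbolic equations with variable coefficients, whereas the constant coefficient result of \cite{CNR} needs no such restriction. Corollary \ref{euclid} uses compactly supported cut-offs and leaves open the case $s=1$ in $\R^d$. Finally, the organization of the matrix along the flows is a property of the frame. The orthonormal basis keeps the sparsity, but each of its vectors may combine packets from several places in phase space.
\end{remark}

\end{document}
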